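\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Gam}{\Gamma}
\newcommand{\gam}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\bd}{\partial}
\newcommand{\G}{\mathcal G}
\newcommand{\BM}{\mu_{BM}}
\newcommand{\tBM}{\widetilde\mu_{BM}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Bowen-Margulis measure for Benoist 3-manifolds]{An elementary proof of
ergodicity of Bowen-Margulis measure for the Benoist 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

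\begin{abstract}
We give a short proof of Bray's theorem that the Bowen-Margulis measure of a
Benoist 3-manifold is an ergodic measure of maximal entropy. The proof uses no
shadow lemma, no rank one isometries, and no part of Benoist's description of
these manifolds. Apart from elementary convexity and textbook ergodic theory,
its only input is Vey's theorem that the dividing group is strongly
irreducible.
\end{abstract}

\maketitle

\section{Introduction}

Benoist showed that the geodesic flow on a compact quotient of a properly convex
domain is Anosov exactly when the domain is strictly convex \cite{Ben1}, and he
later found indecomposable examples in dimension three which are not strictly
convex \cite{Ben4}. A \emph{Benoist 3-manifold} is a compact quotient
$M=\Om/\Gam$ of an indecomposable, nonstrictly convex, properly convex domain
$\Om\subset\R\mathbb P^3$ by a discrete torsion-free group of projective
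transformations. Let $\delta_\Gam$ be the critical exponent of $\Gam$. The
purpose of this paper is to give a simple proof of the following result of Bray
\cite[Theorem 1.1]{Bray}.

\begin{theorem}\label{thm:main}
For every Benoist 3-manifold, the Bowen-Margulis measure is ergodic under the
geodesic flow and has maximal entropy. This entropy is $\delta_\Gam$.
\end{theorem}

The measure is built from a Busemann density on $\bd\Om$, by a formula which
requires the Busemann functions to exist almost everywhere. We also prove
everything needed for this definition to make sense.

\begin{theorem}\label{thm:defined}
Busemann densities of dimension $\delta_\Gam$ exist on $\bd\Om$. Each of them
gives full measure to the smooth points, and they all induce the same
Bowen-Margulis probability measure.
\end{theorem}

The difficulty lies in the assertion about smooth points. Geodesics which end at
the same smooth point are asymptotic, so once that assertion is known the Hopf
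argument takes a few lines. We prove it in three steps.
\begin{enumerate}
\item By Radon's argument for five points in 3-space, some geodesic has two
  extremal endpoints.
\item Near this geodesic, every recurrent geodesic ends at a smooth point. By
  Poincar\'e recurrence, almost every point is then smooth in a neighborhood
  $U^+\subset\bd\Om$ of an extremal point.
\item The $\Gam$-translates of $U^+$ cover $\bd\Om$.
\end{enumerate}
The third step also turns local ergodicity into ergodicity.

\subsubsection*{Historical remarks}

Bray's proof rests on Benoist's structure theorem for the properly embedded
triangles in $\Om$ \cite{Ben4}. From it he derives north-south dynamics for
hyperbolic elements and a shadow lemma, which he combines with the growth of the
triangle stabilizers to see that boundaries of triangles are null. He then runs
the Hopf argument with conditional measures on unstable leaves.

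Blayac \cite{BlaPS} extended the theorem to manifolds of any dimension which are
rank one in the sense of Islam \cite{Islam}. His proof goes through the
horofunction boundary, rank one isometries, a shadow lemma and a
Hopf-Tsuji-Sullivan-Roblin dichotomy; see Coulon \cite{Coulon} for such a
dichotomy for groups with a contracting element. To apply Blayac's work to a
Benoist 3-manifold one also needs a rank one isometry, which is supplied by
\cite{Ben4} or by Zimmer's rigidity theorem \cite{Zimmer}. Blayac obtains more
than Theorem \ref{thm:main}, notably mixing and uniqueness of the measure of
maximal entropy, and we do not reprove these.

Our contribution is the route (1)--(3), which makes all of these tools
unnecessary. The surrounding framework is classical. The measures are those of
Patterson and Sullivan \cite{Patterson,Sullivan}, ergodicity comes from Hopf's
argument \cite{Hopf}, and the two entropy estimates follow Knieper \cite{Kn98}
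and Manning \cite{Manning}, as they do in \cite{Bray}. Step (2) combines
Knieper's use of recurrence to exclude flat behavior \cite{Kn98} with
Benz\'ecri's observation that a corner rescales to a triangle \cite{Benzecri}.
Step (3) is known. As in \cite{BlaPS}, we construct the invariant measure before
knowing that almost every point is smooth. Known lemmas are credited where they
appear, and are proved in full.

\subsubsection*{Structure of the paper}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:geometry} contains all
of the geometry, in the form of linear inequalities in the cone over $\Om$.
Densities are constructed in Section \ref{sec:ps}, and both theorems are proved
in Section \ref{sec:bm}.

\section{Preliminaries}\label{sec:prelim}

Let $C\subset V=\R^4$ be one of the two open convex cones over $\Om$, and write
$[u]$ for the projective class of a nonzero vector $u$. A \emph{lift} of
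$\gam\in\Gam$ is a linear map which represents $\gam$ and preserves $C$; it is
unique up to a positive scalar. Write $u\le u'$ if $u'-u\in\overline C$. Lifts
preserve this order. Since $\overline C$ contains no line, a sequence lying
between two bounded sequences is bounded. We use Birkhoff's description
\cite{Birkhoff} of the Hilbert metric $d$: for $p,q\in C$,
\begin{equation}\label{eq:metric}
 d([p],[q])\le r\quad\Longleftrightarrow\quad
 e^{-r}p\le\lambda q\le e^{r}p\ \text{ for some }\lambda>0.
\end{equation}
This is the cross-ratio definition, read in the quadrant which $C$ cuts out of a
plane through $p$ and $q$.

We identify $T^1\Om$ with the set of pairs $v=(a,b)$ in $\bd C\times\bd C$ such
that $a+b\in C$, modulo a common positive scalar. The geodesic flow, the
footpoint at time $t$ and the endpoints are given by
\[
 \phi^tv=(e^{-t}a,e^tb),\qquad v(t)=[\hat v(t)],\qquad v^-=[a],\qquad v^+=[b],
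\]
where $\hat v(t)=e^{-t}a+e^tb$. The pairs $(v^-,v^+)$ form an open set
$\G\subset\bd\Om\times\bd\Om$, and each such pair determines one orbit of the
flow. The $\Gam$-invariant metric
\[
 D(v,w)=\max_{0\le t\le1}d(v(t),w(t))
\]
descends to the compact space $T^1M=T^1\Om/\Gam$. We call $v\in T^1\Om$
\emph{recurrent} if $\gam_n\phi^{t_n}v\to v$ for some $\gam_n\in\Gam$ and
$t_n\to+\infty$. This property depends only on the orbit of $v$.

\subsection{Boundary points}

Let $b\in\bd C$ be nonzero. A linear form $f$ \emph{supports $C$ at $b$} if
$f>0$ on $C$ and $f(b)=0$. In that case $f(a)>0$ whenever $a+b\in C$. The point
$[b]$ is \emph{smooth} if $f$ is unique up to scale. It is \emph{extremal} if it
lies in no open segment of $\bd\Om$, or equivalently if $0\le u\le b$ implies
$u\in\R b$.

\subsection{Busemann functions and densities}

For $x,y,z\in\Om$ let $\beta_z(x,y)=d(x,z)-d(y,z)$, and for $\xi\in\bd\Om$ let
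\[
 \beta^-_\xi(x,y)=\liminf_{z\to\xi}\beta_z(x,y),\qquad
 \beta^+_\xi(x,y)=\limsup_{z\to\xi}\beta_z(x,y).
\]
These functions are $1$-Lipschitz in $x$ and in $y$, are bounded by $d(x,y)$ in
absolute value, and satisfy $\beta^-_\xi(y,x)=-\beta^+_\xi(x,y)$. When they
agree we write $\beta_\xi$. If $t\ge0$ and $z\to v^+$, then the segment from
$v(0)$ to $z$ contains points tending to $v(t)$, so $\beta_z(v(0),v(t))\to t$.
By antisymmetry,
\begin{equation}\label{eq:ray}
 \beta^-_{v^+}(v(0),v(t))=\beta^+_{v^+}(v(0),v(t))=t\qquad\text{for all }t\in\R.
\end{equation}

Fix $o\in\Om$, and set
\[
 N(r)=\#\{\gam\in\Gam: d(o,\gam o)\le r\},\qquad
 \delta=\delta_\Gam=\limsup_{r\to\infty}\tfrac1r\log N(r).
\]
The next definition is the one used in \cite{Bray}.

\begin{definition}
A \emph{Busemann density} of dimension $\delta$ is a family
$\{\mu_x\}_{x\in\Om}$ of nonzero finite Borel measures on $\bd\Om$ such that,
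for all $x,y\in\Om$ and $\gam\in\Gam$, we have $\gam_*\mu_x=\mu_{\gam x}$ and
\begin{equation}\label{eq:density}
 e^{-\delta\beta^+_\xi(x,y)}\,d\mu_y(\xi)\le d\mu_x(\xi)\le
 e^{-\delta\beta^-_\xi(x,y)}\,d\mu_y(\xi).
\end{equation}
\end{definition}

In particular the $\mu_x$ all have the same null sets, and $\Gam$ preserves this
class of sets.

\subsection{Standing assumptions}

Throughout, $M=\Om/\Gam$ is a Benoist 3-manifold, and $R$ is a number such that
every point of $\Om$ is within distance $R$ of $\Gam o$. Indecomposability
enters only through the following theorem.

\begin{theorem}[Vey \cite{Vey}; see {\cite[Corollary 3.13]{Marquis}}]
\label{thm:vey}
A discrete group of projective transformations acting cocompactly on an
indecomposable properly convex domain is strongly irreducible: it preserves no
nonempty finite union of proper projective subspaces.
\end{theorem}

From ergodic theory we use the Poincar\'e recurrence theorem, the Birkhoff
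ergodic theorem and the inequality $h_\mu\le h_{top}$; see \cite{Walters}.

\section{Asymptotic geometry}\label{sec:geometry}

\subsection{Extremal points}

The first lemma is the only place where the dimension matters.

\begin{lemma}\label{lem:radon}
There is a vector in $T^1\Om$ whose two endpoints are extremal.
\end{lemma}

\begin{proof}
The set of extremal points is nonempty and $\Gam$-invariant. It is not contained
in a finite union of planes. Otherwise the finitely many irreducible components
of its Zariski closure would span proper subspaces permuted by $\Gam$, contrary
to Theorem \ref{thm:vey}. We can therefore choose, one at a time, vectors
$a_1,\dots,a_5\in\bd C$ representing extremal points, any four of which are
linearly independent.

These vectors satisfy a linear relation with five nonzero coefficients. Both
signs occur, because $\overline C$ contains no line. Neither sign occurs exactly
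once, by extremality. After reordering and positive rescaling, the relation is
thus
\[
 a_1+a_2=a_3+a_4+a_5.
\]
If this vector were in $\bd C$, a form supporting $C$ at it would vanish on all
the $a_i$, which span $V$. Hence $a_1+a_2\in C$, and $(a_1,a_2)\in T^1\Om$.
\end{proof}

The next lemma follows from work of Vey and Benoist; see
\cite[\S1.2]{BlaBoundary}. The proof uses limits of linear maps, as in
\cite[\S2]{Zimmer}.

\begin{lemma}\label{lem:cover}
If an open set $U\subset\bd\Om$ contains an extremal point, then
$\Gam U=\bd\Om$.
\end{lemma}

\begin{proof}
Let $[b]\in U$ be extremal, with $b\in\bd C$. Let $p\in C$ represent $o$, and
put $p_n=b+p/n$. By \eqref{eq:metric} there are lifts $g_n$ of elements of
$\Gam$ with $e^{-R}p_n\le g_np\le e^Rp_n$. If $0\le u\le p$, then
$0\le g_nu\le e^Rp_n$. Such vectors $u$ span $V$, so a subsequence of $g_n$
converges to a linear map $g$. For these $u$ we have $0\le gu\le e^Rb$, and
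$gp\ge e^{-R}b$. By extremality the image of $g$ is exactly $\R b$.

Given $\zeta\in\bd\Om$, irreducibility provides $\gam\in\Gam$ with
$\gam\zeta\notin\mathbb P(\ker g)$. Then $g_n\gam\zeta\to[b]$ along the
subsequence, so the orbit of $\zeta$ meets $U$.
\end{proof}

\subsection{Smooth points}

One inequality controls both the smooth and the nonsmooth endpoints.

\begin{lemma}\label{lem:tangent}
Let $v=(a,b)\in T^1\Om$, and let $u\in V$ satisfy $f(u)\ge0$ for every $f$
supporting $C$ at $b$. Then for each $\ep>0$ and all large $t$,
\[
 e^{-t}u\ge-\ep\,\hat v(t).
\]
\end{lemma}

\begin{proof}
If the line $u+\ep a+\R b$ missed $C$, some linear form $f$ would be positive on
$C$ and nonpositive on this line. Then $f(b)=0$ and $f(u)\le-\ep f(a)<0$,
contrary to hypothesis. So $u+\ep a+sb\in C$ for some $s$, and hence for all
larger $s$. Take $s=\ep e^{2t}$ and multiply by $e^{-t}$.
\end{proof}

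The first consequence is standard; compare \cite{Ben1,Bray}.

\begin{lemma}\label{lem:smooth}
Let $\xi\in\bd\Om$ be smooth. If $v^+=w^+=\xi$, then there is $c\in\R$ such that
$d(v(t),w(t+c))\to0$ as $t\to+\infty$. Moreover $\beta^-_\xi=\beta^+_\xi$.
\end{lemma}

\begin{proof}
Write $v=(a,b)$ and $w=(a'',b)$, and let $f$ support $C$ at $b$. Choose $c$ so
that $a'=e^{-2c}a''$ satisfies $f(a')=f(a)$. Then $\phi^cw=(a',b)$. Lemma
\ref{lem:tangent}, applied to $u=\pm(a'-a)$, gives
\[
 (1-\ep)\hat v(t)\le e^{-t}a'+e^tb\le(1+\ep)\hat v(t)
\]
for large $t$. The first claim follows from \eqref{eq:metric}. Next,
\[
 \beta_z(v(0),w(0))=\beta_z(v(0),v(t))+\beta_z(v(t),w(t+c))
 -\beta_z(w(0),w(t+c)).
\]
Letting $z\to\xi$ and using \eqref{eq:ray}, we find that
$\beta^\pm_\xi(v(0),w(0))$ are both within $d(v(t),w(t+c))$ of $-c$, for every
$t$. So both equal $-c$, and the points $v(0)$, $w(0)$ were arbitrary.
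\end{proof}

The second consequence is the key step. Geometrically, a recurrent geodesic
ending at a nonsmooth point must cross a properly embedded triangle from an open
edge to the opposite vertex. This is a closed condition, and it fails for a
geodesic which starts at an extremal point.

\begin{proposition}\label{prop:key}
Let $v_0\in T^1\Om$ have $v_0^-$ extremal. There are open neighborhoods
$U^\pm\subset\bd\Om$ of $v_0^\pm$, with $U^-\times U^+\subset\G$, such that
$v^+$ is smooth for every recurrent $v$ with $(v^-,v^+)\in U^-\times U^+$.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the set of $(a,b)\in T^1\Om$ for which there exist
$p,q\in V$ with
\begin{equation}\label{eq:S}
 p\ge0,\qquad q\ge0,\qquad p+q=a,\qquad p+b\notin C,\qquad q+b\notin C.
\end{equation}
This set is closed, since $0\le p,q\le a$ and $C$ is open. If $[a]$ is extremal,
the first three conditions force $p$ or $q$ to be a positive multiple of $a$,
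and then one of the last two fails. So $v_0\notin\mathcal S$. Choose $U^\pm$ so
small that every pair in $U^-\times U^+$ is the pair of endpoints of a vector
outside $\mathcal S$. It remains to show that a recurrent vector $v=(a,b)$ with
$[b]$ not smooth belongs to $\mathcal S$.

The forms $f$ which support $C$ at $b$ and satisfy $f(a)=1$ make up a compact
set $K$ with more than one element. Take $u\in V$ such that $f\mapsto f(u)$ is
not constant on $K$. After adding a multiple of $a$ to $u$ and rescaling, this
function has minimum $0$ and maximum $1$ on $K$. The same is then true for
$u'=a-u$.

By recurrence there are $t_n\to+\infty$ and lifts $g_n$ of elements of $\Gam$
such that $a_n=e^{-t_n}g_na\to a$ and $b_n=e^{t_n}g_nb\to b$. Put
\[
 p_n=e^{-t_n}g_nu,\qquad q_n=e^{-t_n}g_nu',\qquad\text{so that}\quad
 p_n+q_n=a_n.
\]
By Lemma \ref{lem:tangent}, for each $\ep>0$ we have
$p_n,q_n\ge-\ep(a_n+b_n)$ for large $n$. Hence $p_n$ and $q_n$ are bounded, and
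along a subsequence they converge to vectors $p,q\ge0$ with $p+q=a$. Some
$f\in K$ vanishes on both $u$ and $b$, so $e^{-t_n}u+e^{t_n}b\notin C$. Applying
$g_n$ gives $p_n+b_n\notin C$, and therefore $p+b\notin C$. In the same way
$q+b\notin C$. Thus \eqref{eq:S} holds.
\end{proof}

\subsection{Nearby geodesic segments}

For the topological entropy we need a weak form of a lemma of Crampon
\cite[Lemma 8.3]{Crampon}; see also \cite[Appendix A]{BlaMixing}.

\begin{lemma}\label{lem:fellow}
Let $T>0$. If $d(v(t),w(t))\le\ep$ for $t=0$ and $t=T$, then
$d(v(t),w(t))\le3\ep$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{eq:metric} we may scale $\hat w$, and choose $\lambda>0$, so that
\[
 e^{-\ep}\hat v(0)\le\hat w(0)\le e^\ep\hat v(0),\qquad
 \lambda e^{-\ep}\hat v(T)\le\hat w(T)\le\lambda e^\ep\hat v(T).
\]
The least $c$ with $\hat v(T)\le c\,\hat v(0)$ is $e^T$, and likewise for
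$\hat w$. The inequalities above give
$\hat w(T)\le\lambda e^{T+2\ep}\hat w(0)$ and
$\hat v(T)\le\lambda^{-1}e^{T+2\ep}\hat v(0)$, so $|\log\lambda|\le2\ep$. Hence
$e^{-3\ep}\hat v(t)\le\hat w(t)\le e^{3\ep}\hat v(t)$ for $t=0$ and $t=T$. This
extends to all $t\in[0,T]$, because $\hat v$ and $\hat w$ both satisfy the
identity
\[
 \sinh(T)\,\hat v(t)=\sinh(T-t)\,\hat v(0)+\sinh(t)\,\hat v(T).\qedhere
\]
\end{proof}

\section{Patterson-Sullivan theory}\label{sec:ps}

\subsection{Patterson-Sullivan densities}

We recall Patterson's construction \cite{Patterson}. A standard subadditivity
argument shows at the outset that the Poincar\'e series diverges, so no
auxiliary weight is needed.

\begin{proposition}\label{prop:exist}
There is a Busemann density of dimension $\delta$.
\end{proposition}

\begin{proof}
Cutting the segment from $o$ to $\gam o$ in two, and moving the cut point to a
nearest point of $\Gam o$, shows that $N(r+r')\le N(r+R)N(r'+R)$. So the
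nondecreasing function $r\mapsto\log N(r+2R)$ is subadditive. By Fekete's lemma,
$\delta<\infty$ and $N(r+2R)\ge e^{\delta r}$ for $r>0$. Therefore
\[
 P(s)=\sum_{\gam\in\Gam}e^{-sd(o,\gam o)}=s\int_0^\infty e^{-sr}N(r)\,dr
\]
is finite for $s>\delta$ and tends to infinity as $s\downarrow\delta$. (We never
use that $\delta>0$. Were $\delta=0$, the sum would tend to $\#\Gam=\infty$.)

For $s>\delta$, let $\mu_{x,s}$ be the measure on $\overline\Om$ which gives
mass $e^{-sd(x,\gam o)}/P(s)$ to each point $\gam o$. Then $\mu_{o,s}$ is a
probability measure, $\gam_*\mu_{x,s}=\mu_{\gam x,s}$, and
\[
 d\mu_{x,s}(z)=e^{-s\beta_z(x,y)}\,d\mu_{y,s}(z)\le
 e^{sd(x,y)}\,d\mu_{y,s}(z).
\]
By this bound and a diagonal argument, there is a sequence
$s_n\downarrow\delta$ along which $\mu_{x,s_n}$ converges weakly for every $x$.
The limits $\mu_x$ are finite, nonzero and equivariant. They are carried by
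$\bd\Om$ because $P(s_n)\to\infty$.

The function equal to $e^{-\delta\beta_z(x,y)}$ for $z\in\Om$ and to
$e^{-\delta\beta^-_z(x,y)}$ for $z\in\bd\Om$ is bounded and upper semicontinuous
on $\overline\Om$. So for continuous $h\ge0$ on $\overline\Om$,
\[
 \int h\,d\mu_x=\lim_n\int h(z)e^{-s_n\beta_z(x,y)}\,d\mu_{y,s_n}(z)
 \le\int h(\xi)e^{-\delta\beta^-_\xi(x,y)}\,d\mu_y(\xi).
\]
This is the upper bound in \eqref{eq:density}. Exchanging $x$ and $y$ gives the
lower bound.
\end{proof}

\subsection{Radon-Nikodym derivatives}

From now on $\{\mu_x\}$ is any Busemann density of dimension $\delta$. We choose
the derivatives $\rho_x=d\mu_x/d\mu_o$ continuously in $x$, as follows. First
choose positive Borel versions for $x$ in a countable dense set $Q\ni o$, with
$\rho_o=1$. For $\xi$ outside a single null set,
\begin{equation}\label{eq:rho}
 e^{-\delta\beta^+_\xi(x,y)}\le\frac{\rho_x(\xi)}{\rho_y(\xi)}\le
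 e^{-\delta\beta^-_\xi(x,y)}
\end{equation}
for all $x,y\in Q$. For such $\xi$ the function $x\mapsto\log\rho_x(\xi)$ is
$\delta$-Lipschitz, so it extends continuously to $\Om$, and \eqref{eq:rho} then
holds for all $x,y\in\Om$. We still have $\rho_x\mu_o=\mu_x$, since both
measures lie between $e^{-\delta d(x,y)}\mu_y$ and $e^{\delta d(x,y)}\mu_y$ for
every $y\in Q$. Any two continuous choices agree for all $x$ outside a single
null set of $\xi$, and we disregard such null sets below. By \eqref{eq:ray},
applied to $v$ and to its reverse,
\begin{equation}\label{eq:rhoflow}
 \rho_{v(t)}(v^\pm)=e^{\pm\delta t}\rho_{v(0)}(v^\pm).
\end{equation}

\section{The Bowen-Margulis measure}\label{sec:bm}

Fix $v_0$ as in Lemma \ref{lem:radon}, and $U^\pm$ as in Proposition
\ref{prop:key}. By Lemma \ref{lem:cover}, the countably many translates of
either set cover $\bd\Om$. This has two consequences:
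\begin{enumerate}
\item[(a)] $\mu_o(U^-)>0$ and $\mu_o(U^+)>0$;
\item[(b)] a $\Gam$-invariant Borel set which contains almost every point of
  $U^+$ contains almost every point of $\bd\Om$.
\end{enumerate}

\subsection{Definition and properties}

A vector $v\in T^1\Om$ is determined by $(\xi,\eta)=(v^-,v^+)\in\G$ and the
point $x=v(0)$ of the chord from $\xi$ to $\eta$. With $d\ell$ denoting Hilbert
length on this chord, define
\begin{equation}\label{eq:bm}
 d\tBM(\xi,\eta,x)=\rho_x(\xi)\rho_x(\eta)\,d\ell(x)\,d\mu_o(\xi)\,d\mu_o(\eta).
\end{equation}
This measure is nonzero by (a), and locally finite because
$\rho_x\le e^{\delta d(o,x)}$. By \eqref{eq:rhoflow} the weight
$\rho_x(\xi)\rho_x(\eta)$ is constant along each chord, so $\tBM$ is invariant
under the flow. Replacing $o$ by $o'$ divides $\rho_x$ by $\rho_{o'}$ and
multiplies $\mu_o$ by $\rho_{o'}$, so it does not change $\tBM$. As $\gam$
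carries the measure defined using $o$ to the one defined using $\gam o$, it
follows that $\tBM$ is $\Gam$-invariant.

Thus $\tBM$ descends to a finite flow-invariant measure $\BM$ on $T^1M$, the
\emph{Bowen-Margulis measure}. We scale the density so that $\BM$ is a
probability measure. Since the weight is positive, a flow-invariant Borel subset
of $T^1\Om$ is $\tBM$-null exactly when its set of endpoint pairs is
$\mu_o\otimes\mu_o$-null.

\begin{proposition}\label{prop:ae}
Almost every point of $\bd\Om$ is smooth.
\end{proposition}

\begin{proof}
By Poincar\'e recurrence on $T^1M$, almost every vector is recurrent. By
Proposition \ref{prop:key}, $\eta$ is therefore smooth for almost every
$(\xi,\eta)\in U^-\times U^+$. By (a), almost every point of $U^+$ is smooth.
Now apply (b).
\end{proof}

Lemma \ref{lem:smooth} and \eqref{eq:rho} now give
$\rho_x(\xi)=e^{\delta\beta_\xi(o,x)}$ for almost every $\xi$ and all $x$. So
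\eqref{eq:bm} is the usual formula, which is the definition in \cite{Bray}:
\begin{equation}\label{eq:usual}
 d\tBM(\xi,\eta,x)=e^{\delta(\beta_\xi(o,x)+\beta_\eta(o,x))}\,
 d\ell(x)\,d\mu_o(\xi)\,d\mu_o(\eta).
\end{equation}

\subsection{Ergodicity}

\begin{theorem}\label{thm:ergodic}
The geodesic flow is ergodic with respect to $\BM$.
\end{theorem}

\begin{proof}
Let $F$ be a continuous function on $T^1M$, regarded also as a function on
$T^1\Om$, and put
\[
 F^\pm(v)=\limsup_{T\to\infty}\frac1T\int_0^TF(\phi^{\pm t}v)\,dt.
\]
These functions are invariant under $\Gam$ and under the flow. Since $F$ is
uniformly continuous for $D$, Lemma \ref{lem:smooth} shows that $F^+(v)$ depends
only on $v^+$ when $v^+$ is smooth. Reversing time gives the same for $F^-$ and
$v^-$. So there are $\Gam$-invariant Borel functions $h^\pm$ on the set of
smooth points such that, by Proposition \ref{prop:ae}, $F^\pm(v)=h^\pm(v^\pm)$
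for almost every $v$.

By the Birkhoff ergodic theorem, $F^+$ and $F^-$ both agree almost everywhere
with the orthogonal projection of $F$ to the flow-invariant functions in
$L^2(\BM)$. Hence $h^-(\xi)=h^+(\eta)$ for almost every
$(\xi,\eta)\in U^-\times U^+$. By Fubini's theorem and (a), $h^+$ is almost
everywhere constant on $U^+$, and by (b) on all of $\bd\Om$. The projection of
every continuous function is therefore constant. Continuous functions are dense
in $L^2(\BM)$, so every flow-invariant $L^2$ function is constant.
\end{proof}

\begin{corollary}\label{cor:independent}
The probability measure $\BM$ does not depend on the density.
\end{corollary}

\begin{proof}
The sum of two Busemann densities of dimension $\delta$ is another one. By
\eqref{eq:usual}, the invariant probability measures induced by the two summands
are absolutely continuous with respect to the one induced by the sum. The latter
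is ergodic, so all three coincide.
\end{proof}

Propositions \ref{prop:exist} and \ref{prop:ae} and Corollary
\ref{cor:independent} prove Theorem \ref{thm:defined}.

\subsection{A measure of maximal entropy}

The entropies $h_{\BM}$ and $h_{top}$ are those of the map $\phi^1$ on $T^1M$.
The lower bound below is Knieper's \cite[Lemma 2.5]{Kn98}, obtained here
directly from \eqref{eq:rhoflow}. The upper bound is Manning's \cite{Manning}.

\begin{theorem}\label{thm:entropy}
We have $h_{\BM}=h_{top}=\delta$.
\end{theorem}

\begin{proof}
Since $h_{\BM}\le h_{top}$, it suffices to show that $h_{\BM}\ge\delta$ and
$h_{top}\le\delta$.

\emph{The lower bound.} As $\Gam$ acts freely, properly and cocompactly, there
is $\ep\in(0,1)$ with $d(z,\gam z)>2\ep$ for all $z\in\Om$ and $\gam\ne1$. Let
$\mathcal A$ be a finite Borel partition of $T^1M$ into sets of diameter less
than $\ep$, and let $A$ be a nonempty element of
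$\mathcal A^{(n)}=\bigvee_{k=0}^{n-1}\phi^{-k}\mathcal A$. Fix $v\in T^1\Om$
projecting into $A$, and put $x=v(0)$ and $y=v(n)$.

If $w$ also projects into $A$, there are $\gam_0,\dots,\gam_{n-1}\in\Gam$ with
$d(v(t),\gam_kw(t))<\ep$ for $k\le t\le k+1$. Comparing at integer times shows
that the $\gam_k$ are all equal. So $A$ lies in the projection of
\[
 B=\{w\in T^1\Om: d(w(0),x)\le1,\ d(w(n),y)\le1\}.
\]
By \eqref{eq:rhoflow} and \eqref{eq:rho}, the weight in \eqref{eq:bm} at
$w\in B$ is
\[
 e^{-\delta n}\rho_{w(0)}(w^-)\,\rho_{w(n)}(w^+)\le
 e^{2\delta}e^{-\delta n}\rho_x(w^-)\,\rho_y(w^+).
\]
Each orbit spends time at most $2$ in $B$, so integration gives
\[
 \BM(A)\le\tBM(B)\le2e^{2\delta}\mu_x(\bd\Om)\,\mu_y(\bd\Om)\,e^{-\delta n}.
\]
By equivariance and \eqref{eq:density}, every $\mu_z$ has total mass at most
$e^{\delta R}\mu_o(\bd\Om)$. Thus $\BM(A)\le\kappa e^{-\delta n}$, with $\kappa$
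independent of $A$ and $n$. The entropy of $\mathcal A^{(n)}$ is then at least
$\delta n-\log\kappa$, and $h_{\BM}\ge\delta$.

\emph{The upper bound.} Given any $\ep>0$, choose a finite set $Z\subset\Om$
such that every point of $\Om$ is within $\ep$ of $\Gam Z$. Let $n\ge1$. Each
vector in $T^1M$ is the projection of some $v$ with
\[
 d(v(0),z)\le\ep\quad\text{and}\quad d(v(n),\gam z')\le\ep
\]
for some $z,z'\in Z$ and $\gam\in\Gam$. Here $d(o,\gam o)\le n+c$, where $c$
depends only on $Z$ and $\ep$. If $v$ and $w$ have the same triple
$(z,z',\gam)$, then $D(\phi^kv,\phi^kw)\le6\ep$ for $0\le k<n$ by Lemma
\ref{lem:fellow}. An $(n,7\ep)$-separated subset of $T^1M$ therefore has at most
$(\#Z)^2N(n+c)$ elements. Hence $h_{top}\le\delta$.
\end{proof}

Theorems \ref{thm:ergodic} and \ref{thm:entropy} together are Theorem
\ref{thm:main}.

\begin{remark}
We never used the failure of strict convexity, and we used dimension three only
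in Lemma \ref{lem:radon}. The proof therefore applies unchanged to every compact
manifold $\Om/\Gam$, of any dimension, for which $\Om$ is indecomposable and
some geodesic has two extremal endpoints. By \cite[Theorem 1.4]{Zimmer}, the
only indecomposable divisible domains with no such geodesic are the symmetric
ones of real rank at least two. In this generality the conclusion is due to
Blayac \cite{BlaPS}.
\end{remark}

\end{document}
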